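\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\neqq}{\overset{n}{=}}
\newcommand{\nle}{\overset{n}{\leq}}
\newcommand{\nge}{\overset{n}{\geq}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{rmk}{Remark}[section]

\title{Sums of squares in face rings and the total Betti number of $T^2$-hypersurfaces}
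\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

The Smith-Thom inequality says that a real algebraic variety $A$ satisfies $b_*(\R A)\leq b_*(\C A)$, where $b_*$ is the sum of the Betti numbers $b_i$ with coefficients in $\Z_2$. For a non-singular hypersurface of degree $m$ in $\P^n$, the right-hand side is a polynomial in $m$ with leading term $m^n$. I.~Itenberg and O.~Viro (\cite{IV}) showed that this leading term is attained in every dimension by $T$-hypersurfaces, that is, by hypersurfaces produced from a signed triangulation by Viro's combinatorial patchworking (\cite{Vir}). We study how much of it can be attained when all the vertices of the triangulation are even.

\begin{defin}
Let $\Delta^n_m\subset\R^n$ be the simplex $\{x_i\geq 0,\ \sum x_i\leq m\}$. A \textit{$T^2$-hypersurface} of even degree $m$ in $\P^n$ is a hypersurface patchworked from a triangulation $2\tau$, with arbitrary signs, where $\tau$ is a convex triangulation of $\Delta^n_{m/2}$ with integer vertices.
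\end{defin}

We write $X\nle Y$ if $X\leq Y+C_nm^{n-1}$ for a constant $C_n$ depending only on $n$. The symbols $\nge$ and $\neqq$ are defined accordingly.

For primitive triangulations, the Betti numbers of $T$-hypersurfaces were bounded in terms of Hodge numbers by A.~Renaudineau and K.~Shaw (\cite{RS}). The triangulations $2\tau$ are never primitive. Using the description of critical points due to Itenberg and E.~Shustin (\cite{IS}), A.~Demory proved that $T^2$-hypersurfaces do not form asymptotically maximal families. The two estimates in that proof combine into the following statement.

\begin{thm*}
\textbf{(\cite{Dem})} If $n>2$, every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[ b_*(\R A)\nle\Big(1-\frac{2}{(2n+3)\,n!}\Big)m^n. \]
\end{thm*}

This coefficient is $\frac{26}{27}$ for $n=3$ and tends to $1$ very quickly. We prove that the best coefficient tends to $0$.

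\begin{thm*}
\textbf{\ref{thm_main}} There is an absolute constant $C$ such that, for every $n\geq 2$, every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[ b_*(\R A)\nle C\,\frac{(\log n)^{1/8}}{n^{7/8}}\;m^n. \]
Moreover, the coefficient of $m^n$ can be taken to be $\frac23$ if $n=2$, $\frac{11}{18}$ if $n=3$, and $\frac12$ if $n\geq4$.
\end{thm*}

The value $\frac23$ for curves is already in \cite{Dem}, where it is also observed to be asymptotically sharp. It is therefore the best coefficient valid for all $n\geq2$. The main step is the following comparison with Hodge numbers.

\begin{thm*}
\textbf{\ref{thm_weighted}} For every $n\geq2$, every $T^2$-hypersurface $A$ in $\P^n$ satisfies
\[ \sum_{i=0}^{n-1}\binom{n+1}{i+1}b_i(\R A)\nle\frac{4}{n+3}\sum_{i=0}^{n-1}\binom{n+1}{i+1}h^{i,n-1-i}(\C A). \]
\end{thm*}

Both results come from an inequality for induced subcomplexes of an arbitrary triangulated sphere (Theorem \ref{thm_sphere}), which is sharp in every dimension. To prove it, we divide the face ring of the sphere by generic sums of squares in characteristic $2$. One more sum of squares then acts on the quotient injectively in low degrees, and yet it is homotopic to zero for a suitable differential.

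The injectivity rests on the Lefschetz theorem of S.~Papadakis and V.~Petrotou (\cite{PP}). The differential is a twisted Steenrod square. The relation between $Sq^1$ on face rings and induced subcomplexes appears in the work of L.~Cai and S.~Choi (\cite{CC}), and twisted Bockstein operators are studied in \cite{Suc}. Lefschetz properties of links were used to bound Betti numbers of manifolds in \cite{NS}. The closest earlier inequality is K.~Adiprasito's quantitative lower bound theorem (\cite{Adi}, see also \cite[Theorem 2.2]{ANS}), which bounds each rational Betti number of an induced subcomplex of a simplicial polytope by a $g$-number. Summed in our situation, it would give a coefficient of order $n^{-1/2}$ for rational Betti numbers.

We do not determine the exact rate at which the best coefficient tends to $0$. We show only that the decay is at most exponential (Proposition \ref{prop_construction}).

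Section \ref{sec_prelim} translates the problem into one about spheres and collects the results we quote. The inequality for spheres is proved in Section \ref{sec_spheres} and applied to $T^2$-hypersurfaces in Section \ref{sec_bounds}. Examples are given in Section \ref{sec_sharp}.

\section{Preliminaries}
\label{sec_prelim}

A simplex of a simplicial complex $X$ is identified with its set of vertices, and the empty set counts as a simplex. For a set $W$ of vertices, the \textit{induced subcomplex} $X_W$ consists of the simplices contained in $W$. Reduced Betti numbers over $\Z_2$ are denoted by $\tb_i$, with $\tb_{-1}(\{\emptyset\})=1$. If $X$ has dimension $d-1$, its \textit{$h$-polynomial} is
\[ h(X;t)=\sum_{k=0}^d h_k(X)t^k=\sum_{\gamma\in X}t^{|\gamma|}(1-t)^{d-|\gamma|}. \]
For a sphere, one has $h_k=h_{d-k}\geq0$. We refer to \cite{Sta} for this and for the standard facts on shellings and face rings used below.

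\subsection{From $T^2$-hypersurfaces to spheres}

Suppose that the vertices of $X$ bear signs. We denote by $X_+$ and $X_-$ the subcomplexes induced by the positive and by the negative vertices. Let $\varphi$ be the function that is affine on each simplex and equal to $\pm1$ on $X_\pm$, and put $\Gamma(X)=\varphi^{-1}(0)$. This is a cell complex with one cell for each simplex having vertices of both signs.

\begin{nota}
\label{nota_main}
Let $n\geq2$, and let $A$ be a $T^2$-hypersurface of degree $m$ in $\P^n$, given by a signed triangulation $\tau$ of $\Delta^n_{m/2}$. We put $d=n+1$ and $N=(m/2)^n$. Let $\Sigma$ be the triangulated $(d-1)$-sphere obtained from $\tau$ by adding the cone over $\partial\tau$, with a positive apex. For $0\leq q\leq d$, we put
\[ \beta_q=\tb_{q-1}(\Sigma_+)+\tb_{q-1}(\Sigma_-). \]
\end{nota}

The complex $\partial\tau$ has at most $d\,(m/2)^{n-1}$ top-dimensional simplices. Hence the added cone has $O(m^{n-1})$ simplices.

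\begin{lem}
\label{lem_reduction}
For $0\leq i\leq n-1$, one has $b_i(\R A)\neqq 2^n\beta_{i+1}$.
\end{lem}

\begin{proof}
The vertices of $2\tau$ have even coordinates, so the signs are the same in all orthants. By Viro's theorem (\cite{Vir}), $\R A$ is obtained from $2^n$ copies of $\Gamma(\tau)$ by identifications between cells of the copies of $\Gamma(\partial\tau)$. Let $Y\subset\R A$ be the union of these cells, and let $Y'$ be the part of $\Gamma(\Sigma)$ lying in the cone. The cellular chain complex of $(\R A,Y)$ is the direct sum of $2^n$ copies of that of $(\Gamma(\Sigma),Y')$. Since $Y$ and $Y'$ have $O(m^{n-1})$ cells, we get $b_i(\R A)\neqq2^nb_i(\Gamma(\Sigma))$.

The sets $\{\varphi\geq0\}$ and $\{\varphi\leq0\}$ cover the sphere, meet along $\Gamma(\Sigma)$, and deformation retract onto $\Sigma_+$ and $\Sigma_-$. By the Mayer-Vietoris sequence, $|b_i(\Gamma(\Sigma))-\beta_{i+1}|\leq2$.
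\end{proof}

\subsection{The $h$-polynomial of a lattice triangulation}

For $0\leq k\leq d$, put
\[ \eta_k=\frac1{n!}\sum_{r=0}^k(-1)^{k-r}\binom{d}{k-r}r^n. \]
Then $\eta_0=\eta_d=0$, and $n!\,\eta_k$ is the Eulerian number counting the permutations of $n$ letters with $k-1$ descents. We use two classical facts. The probability distribution $(\eta_k)$ has mean $d/2$ and variance $d/12$. It is also the law of $\lceil U_1+\dots+U_n\rceil$, where the $U_j$ are independent and uniform on $[0,1]$ (see \cite{Tan}). In addition, one has $h^{i,n-1-i}(\C A)\neqq\eta_{i+1}m^n$ by \cite{DK}.

\begin{thm}
\label{thm_BM}
\textbf{(\cite[Theorem 2]{BM})} Let $\Pi\subset\R^n$ be an $n$-dimensional lattice polytope, and define the numbers $h^*_k$ by
$\sum_kh_k^*t^k=(1-t)^{n+1}\sum_{r\geq0}\#(r\Pi\cap\Z^n)\,t^r$.
Then $h_k(\tau)\leq h_k^*$ for every $k$ and every triangulation $\tau$ of $\Pi$ with integer vertices.
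\end{thm}

The second assertion below is a form of the count of critical simplices in \cite{IS} and \cite{Dem}. It is needed only for the explicit coefficients in Theorem \ref{thm_main}.

\begin{lem}
\label{lem_h}
For $0\leq k\leq d$, one has $h_k(\Sigma)\nle\eta_kN$ and $\beta_k\nle\eta_kN$.
\end{lem}

\begin{proof}
For $\Pi=\Delta^n_{m/2}$, one has $h_k^*=\sum_{r\leq k}(-1)^{k-r}\binom d{k-r}\binom{rm/2+n}{n}\neqq\eta_kN$. As $h_k$ is a fixed linear combination of face numbers, $h_k(\Sigma)\neqq h_k(\tau)\leq h^*_k$.

Being convex, $\tau$ admits a shelling $\sigma_1,\sigma_2,\dots$ (see \cite[Section 9.5]{DRS}). The simplices added at step $j$ are those $\gamma$ with $\rho_j\subset\gamma\subset\sigma_j$, for some face $\rho_j$ of $\sigma_j$, and $h_k(\tau)$ is the number of $j$ with $|\rho_j|=k$. Let $\sigma_j^\pm$ be the set of vertices of $\sigma_j$ with sign $\pm$. The simplices added to $\tau_\pm$ at step $j$ are those with $\rho_j\subset\gamma\subset\sigma_j^\pm$. They span an acyclic relative chain complex unless $\rho_j=\sigma_j^\pm$, in which case there is exactly one of them. This equality cannot hold for both signs. Therefore $\beta_k\neqq\tb_{k-1}(\tau_+)+\tb_{k-1}(\tau_-)\leq h_k(\tau)$.
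\end{proof}

\subsection{Face rings and the Lefschetz property}

Let $K$ be the field of rational functions over $\Z_2$ in countably many indeterminates. The \textit{face ring} $K[X]$ of a complex $X$ has one variable of degree $1$ for each vertex, and its relations are the monomials whose support is not a simplex. If $\dim X=d-1$, its Hilbert series is $h(X;t)/(1-t)^d$.

The link $\lk\gamma$ of a simplex $\gamma$ in a triangulated $(d-1)$-sphere is a $\Z_2$-homology sphere of dimension $d-|\gamma|-1$. The face ring of the closed star $\st\gamma$ is a polynomial ring over $K[\lk\gamma]$, in the variables indexed by $\gamma$. By Reisner's theorem, it is Cohen-Macaulay of dimension $d$.

\begin{thm}
\label{thm_lefschetz}
\textbf{(\cite{PP}, see also \cite[Theorem 1.2]{KX})} Let $L$ be a simplicial $\Z_2$-homology sphere of dimension $D-1$. There exist a linear system of parameters $\theta_1,\dots,\theta_D$ of $K[L]$ and a linear form $\theta_0$ such that, in $K[L]/(\theta_1,\dots,\theta_D)$, multiplication by $\theta_0^{D-2i}$ is bijective from degree $i$ to degree $D-i$ for all $i\leq D/2$. In particular, multiplication by $\theta_0$ is injective in every degree $i$ with $2i<D$.
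\end{thm}

\section{Triangulated spheres and induced subcomplexes}
\label{sec_spheres}

In this section, $\Sigma$ is any triangulated $(d-1)$-sphere, $V$ is its set of vertices, and $W$ is any subset of $V$. We denote by $R$ the face ring of $\Sigma$ over $K$, in variables $y_v$, $v\in V$. We define integers $e_j$ by
\[ \sum_je_jt^j=(1+t)^d\,h(\Sigma;t). \]

\subsection{A differential on the face ring}

Put $\epsilon_v=1$ if $v\in W$, and $\epsilon_v=0$ otherwise. Define $K$-linear operators of degree $1$ on $R$ by
\[ \partial_v(y^a)=(a_v+\epsilon_v)\,y_v\,y^a,\qquad \partial=\sum_{v\in V}\partial_v. \]
They are well defined because they send each monomial into the ideal that it generates. The $\partial_v$ commute with each other, and $\partial_v^2=0$ since a product of two consecutive integers is even. As the characteristic is $2$, it follows that $\partial^2=0$.

The operator $\partial$ commutes with multiplication by $y_v^2$, and $\partial y_v+y_v\partial=y_v^2$. Consequently, for any coefficients $c_v\in K$, one has the equality of operators
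\begin{equation}
\label{eq_homotopy}
\partial\ell+\ell\partial=Q,\qquad\text{where }\ \ell=\sum_vc_vy_v\ \text{ and }\ Q=\sum_vc_vy_v^2.
\end{equation}
We call such an element $Q$ a \textit{sum of squares}.

\begin{lem}
\label{lem_cohomology}
For every $q$, one has $\dim H^q(R,\partial)=\tb_{q-1}(\Sigma_W)$.
\end{lem}

\begin{proof}
To a monomial $y^a$, associate the vector $p\in\Z_{\geq0}^V$ given by $p_v=\lfloor a_v/2\rfloor$ for $v\in W$ and $p_v=\lceil a_v/2\rceil$ for $v\notin W$. The operator $\partial_v$ raises only even exponents in the first case and only odd exponents in the second. It thus preserves $p$, and $R$ is a direct sum of subcomplexes $R(p)$.

The complex $R(0)$ is spanned by the squarefree monomials supported on simplices of $\Sigma_W$, and $\partial$ acts on it as the simplicial coboundary. Its cohomology in degree $q$ is $\tilde H^{q-1}(\Sigma_W;K)$.

Suppose that $p_v>0$ for some $v$. In $R(p)$, the exponent $a_v$ takes two consecutive values, both positive. Write accordingly $R(p)=R'\oplus R''$, where $R'$ corresponds to the smaller value. The operators $\partial_w$ with $w\neq v$ preserve both summands. The operator $\partial_v$ vanishes on $R''$. It maps $R'$ isomorphically onto $R''$, because changing $a_v$ from one value to the other does not change the support. So $R(p)$ is the mapping cone of an isomorphism, and it is acyclic.
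\end{proof}

\subsection{Reduction modulo sums of squares}

\begin{lem}
\label{lem_squares}
There exist sums of squares $Q_0,Q_1,\dots,Q_d$ such that
\begin{itemize}
\item $Q_1,\dots,Q_d$ is a regular sequence in $R$;
\item in $E=R/(Q_1,\dots,Q_d)$, multiplication by $Q_0$ is injective from $E^{j-1}$ to $E^{j+1}$ for all $j\leq d$.
\end{itemize}
Moreover, $\dim E^j=e_j$ for all $j$.
\end{lem}

\begin{proof}
Regard $R$ as a module over $K[x_v:v\in V]$, with $x_v$ acting as $y_v^2$. Every monomial can be written uniquely as $y^\gamma x^a$, where $y^\gamma=\prod_{v\in\gamma}y_v$. It is non-zero in $R$ exactly when the union of $\gamma$ and the support of $a$ is a simplex. Hence we have a decomposition of modules
\begin{equation}
\label{eq_decomposition}
R=\bigoplus_{\gamma\in\Sigma}y^\gamma\,K[\st\gamma],
\end{equation}
where the face rings of the stars are taken in the variables $x_v$.

For $\gamma\in\Sigma$, let $\mathcal U_\gamma$ be the set of tuples $(\theta_0,\dots,\theta_d)$ of linear forms in the $x_v$ with the following two properties. First, $\theta_1,\dots,\theta_d$ is a system of parameters of $K[\st\gamma]$, and thus a regular sequence. Second, in $E_\gamma=K[\st\gamma]/(\theta_1,\dots,\theta_d)$, multiplication by $\theta_0$ is injective in every $x$-degree $i$ with $2i<d-|\gamma|$.

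The first property is Zariski open, and it fixes the Hilbert function of $E_\gamma$. Given the first, the second says that $E_\gamma/(\theta_0)$ has the least possible dimension in finitely many degrees, which is again an open condition. The set $\mathcal U_\gamma$ is non-empty: take the forms given by Theorem \ref{thm_lefschetz} for $\lk\gamma$, and complete the system of parameters by the $x_v$, $v\in\gamma$. As $K$ is infinite, some tuple belongs to all the $\mathcal U_\gamma$.

Let $Q_0,\dots,Q_d$ be obtained from this tuple by substituting $y_v^2$ for $x_v$. By (\ref{eq_decomposition}), the sequence $Q_1,\dots,Q_d$ is regular and $E=\bigoplus_\gamma y^\gamma E_\gamma$. An element of $x$-degree $i$ in $y^\gamma E_\gamma$ has degree $|\gamma|+2i$ in $E$. So $Q_0$ is injective in all degrees less than $d$. Finally, the Hilbert series of $E$ is $(1-t^2)^dh(\Sigma;t)/(1-t)^d$.
\end{proof}

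Since $\partial$ commutes with sums of squares, it descends to any quotient of $R$ by sums of squares, and (\ref{eq_homotopy}) remains valid there.

\begin{lem}
\label{lem_cohomology_E}
For every $j$, one has $\dim H^j(E,\partial)=\sum_q\binom d{j-q}\tb_{q-1}(\Sigma_W)$.
\end{lem}

\begin{proof}
Put $R_i=R/(Q_1,\dots,Q_i)$. For $1\leq i\leq d$, there is an exact sequence of complexes
\[ 0\longrightarrow R_{i-1}^{\bullet-2}\xrightarrow{\ Q_i\ }R_{i-1}^\bullet\longrightarrow R_i^\bullet\longrightarrow0. \]
By (\ref{eq_homotopy}), multiplication by $Q_i$ is zero in cohomology. The long exact sequence gives
\[ \dim H^j(R_i)=\dim H^j(R_{i-1})+\dim H^{j-1}(R_{i-1}). \]
Apply this $d$ times, starting from Lemma \ref{lem_cohomology}.
\end{proof}

\subsection{An inequality for induced subcomplexes}

\begin{thm}
\label{thm_sphere}
For every triangulated $(d-1)$-sphere $\Sigma$, every set $W$ of its vertices and every $j\leq d$, one has
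\[ \sum_q\binom d{j-q}\tb_{q-1}(\Sigma_W)\leq e_j-e_{j-1}. \]
\end{thm}

\begin{proof}
Let $Z^j$ and $B^j$ be the spaces of cocycles and coboundaries in $E^j$, so that $e_j=\dim Z^j+\dim B^{j+1}$. By (\ref{eq_homotopy}), multiplication by $Q_0$ sends $Z^{j-1}$ into $B^{j+1}$. By Lemma \ref{lem_squares}, this map is injective. Hence
\[ \dim H^j(E,\partial)=e_j-\dim B^{j+1}-\dim B^j\leq e_j-\dim Z^{j-1}-\dim B^j=e_j-e_{j-1}. \]
We conclude by Lemma \ref{lem_cohomology_E}.
\end{proof}

\section{Bounds on the Betti numbers of $T^2$-hypersurfaces}
\label{sec_bounds}

We return to Notation \ref{nota_main}. Applying Theorem \ref{thm_sphere} to $\Sigma_+$ and to $\Sigma_-$, we obtain
\begin{equation}
\label{eq_both}
\sum_q\binom d{j-q}\beta_q\leq2(e_j-e_{j-1})\qquad\text{for all }j\leq d.
\end{equation}

\subsection{A weighted sum of Betti numbers}

Put $M=\binom d{\lfloor d/2\rfloor}$ and
\[ w_k=2\binom dk-\binom d{k-1}-\binom d{k+1}=\binom dk\Big(4-\frac{(d+1)(d+2)}{(k+1)(d+1-k)}\Big),\qquad w_k^+=\max(w_k,0). \]
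The product $(k+1)(d+1-k)$ is at most $(d+2)^2/4$, and at most $(d+1)(d+3)/4$ when $d$ is odd. Thus
\begin{equation}
\label{eq_w}
w_k^+\leq\frac4{d+2}\binom dk,\qquad\text{and}\qquad w_k^+\leq\frac4{d+3}\binom dk\ \text{ if $d$ is odd}.
\end{equation}

\begin{thm}
\label{thm_weighted}
For every $n\geq2$, every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[ \sum_{i=0}^{n-1}\binom{n+1}{i+1}b_i(\R A)\nle m^n\sum_{k=1}^nw_k^+\eta_k\nle\frac{4}{n+3}\sum_{i=0}^{n-1}\binom{n+1}{i+1}h^{i,n-1-i}(\C A). \]
\end{thm}

\begin{proof}
One has $e_d=\sum_k\binom dkh_k(\Sigma)$ and $e_{d-1}=\sum_k\binom d{k+1}h_k(\Sigma)$. By the symmetry $h_k=h_{d-k}$, one also has $e_{d-1}=\sum_k\binom d{k-1}h_k(\Sigma)$. The case $j=d$ of (\ref{eq_both}) and Lemma \ref{lem_h} therefore give
\[ \sum_q\binom dq\beta_q\leq\sum_kw_kh_k(\Sigma)\leq\sum_kw_k^+h_k(\Sigma)\nle N\sum_kw_k^+\eta_k. \]
Multiply by $2^n$ and use Lemma \ref{lem_reduction} to get the first inequality. The second follows from (\ref{eq_w}).
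\end{proof}

\begin{rmk}
For surfaces, the first inequality reads $8b_0(\R A)+6b_1(\R A)\overset{3}{\leq}3m^3$. In particular $b_1(\R A)\overset{3}{\leq}\frac12m^3$, while the bound in \cite{Dem} is $h^{1,1}(\C A)\overset{3}{=}\frac23m^3$.
\end{rmk}

\subsection{Betti numbers far from the middle dimension}

The weights in Theorem \ref{thm_weighted} are small far from the middle dimension. In that range, we use the inequalities (\ref{eq_both}) with $j<d$ as well.

\begin{prop}
\label{prop_tail}
For every real number $x$ with $1\leq x\leq\sqrt n/12$, one has
\[ \sum_{|i-\frac{n-1}2|\geq x\sqrt n}b_i(\R A)\nle\frac{200\,x\exp(-6x^2)}{\sqrt n}\,m^n. \]
\end{prop}

\begin{proof}
Put $s=12x/\sqrt n\leq1$ and $t=\exp(-s)$. Multiply (\ref{eq_both}) by $t^j/(1+t)^d$ and sum over $0\leq j\leq d$.

On the left, the coefficient of $\beta_qt^q$ is the probability that a binomial variable with parameters $d$ and $\frac t{1+t}\leq\frac12$ is at most $d-q$. This is at least $\frac12$ when $q\leq d/2$. On the right, one has
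\[ \sum_{j=0}^d(e_j-e_{j-1})t^j=(1-t)\sum_{j<d}e_jt^j+e_dt^d\leq s(1+t)^dh(\Sigma;t)+e_dt^d. \]
Moreover, $e_d\leq M\,h(\Sigma;1)\leq2^dh(\Sigma;1)/\sqrt d$ and $\frac{2t}{1+t}\leq\sqrt t$. We obtain
\begin{equation}
\label{eq_tail}
\sum_{q\leq d/2}\beta_q\,t^{q-d/2}\leq4s\,t^{-d/2}h(\Sigma;t)+\frac4{\sqrt n}\,h(\Sigma;1).
\end{equation}

By Lemma \ref{lem_h}, one has $h(\Sigma;1)\nle N$ and $h(\Sigma;t)\nle N\sum_k\eta_kt^k$. Since $\lceil\sum U_j\rceil-\frac d2\geq\sum(U_j-\frac12)-\frac12$, we have
\[ \sum_k\eta_kt^{k-d/2}\leq\exp(s/2)\Big(\frac{\sinh(s/2)}{s/2}\Big)^n\leq2\exp(ns^2/24)=2\exp(6x^2). \]
For $q\leq d/2-x\sqrt n$, one has $t^{q-d/2}\geq\exp(12x^2)$. So (\ref{eq_tail}) gives
\[ \sum_{q\leq d/2-x\sqrt n}\beta_q\nle\frac{96x\exp(-6x^2)+4\exp(-12x^2)}{\sqrt n}\,N\leq\frac{100x\exp(-6x^2)}{\sqrt n}\,N. \]
By Lemma \ref{lem_reduction}, this bounds the terms with $i\leq\frac{n-1}2-x\sqrt n$. The remaining terms have the same sum, by Poincar\'e duality on $\R A$.
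\end{proof}

\subsection{The total Betti number}

\begin{thm}
\label{thm_main}
There is an absolute constant $C$ such that, for every $n\geq 2$, every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[ b_*(\R A)\nle C\,\frac{(\log n)^{1/8}}{n^{7/8}}\;m^n. \]
Moreover, the coefficient of $m^n$ can be taken to be $\frac23$ if $n=2$, $\frac{11}{18}$ if $n=3$, and $\frac12$ if $n\geq4$.
\end{thm}

\begin{proof}
\textbf{High dimensions}: By the Smith-Thom inequality, it suffices to prove the first assertion for large $n$. Define $x>0$ by $x^2=\frac1{16}\log(n\log n)$, so that $1\leq x\leq\sqrt n/12$ and $x\sqrt n\leq d^{2/3}$. By Stirling's formula, there is an absolute constant $C'$ such that $M\leq C'\exp(2x^2)\binom dq$ whenever $|q-d/2|\leq x\sqrt n$. By (\ref{eq_w}), one has $\sum_kw_k^+\eta_k\leq4M/n$. Theorem \ref{thm_weighted} then gives
\[ \sum_{|i-\frac{n-1}2|<x\sqrt n}b_i(\R A)\nle\frac{4C'\exp(2x^2)}{n}\,m^n=4C'\,\frac{(\log n)^{1/8}}{n^{7/8}}\,m^n. \]
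The other Betti numbers are covered by Proposition \ref{prop_tail}. Since $x\leq\sqrt{\log n}$, its coefficient is at most
\[ 200\sqrt{\frac{\log n}{n}}\,(n\log n)^{-3/8}=200\,\frac{(\log n)^{1/8}}{n^{7/8}}. \]

\textbf{Explicit coefficients}: Write
\[ M\,b_*(\R A)=\sum_{k=1}^n\binom dkb_{k-1}(\R A)+\sum_{k=1}^n\Big(M-\binom dk\Big)b_{k-1}(\R A). \]
We bound the first sum by Theorem \ref{thm_weighted}, and the second by Lemmas \ref{lem_reduction} and \ref{lem_h}. This gives
\[ b_*(\R A)\nle c_nm^n,\qquad\text{where }\ c_n=\frac1M\sum_{k=1}^n\eta_ku_k\ \text{ and }\ u_k=w_k^++M-\binom dk. \]
The values for $n\leq7$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$n$ & $n!\,\eta_1,\dots,n!\,\eta_n$ & $u_1,\dots,u_n$ & $M$ & $c_n$\\ \hline
$2$ & $1,1$ & $2,2$ & $3$ & $2/3$\\
$3$ & $1,4,1$ & $3,4,3$ & $6$ & $11/18$\\
$4$ & $1,11,11,1$ & $5,5,5,5$ & $10$ & $1/2$\\
$5$ & $1,26,66,26,1$ & $14,9,10,9,14$ & $20$ & $289/600$\\
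$6$ & $1,57,302,302,57,1$ & $28,14,14,14,14,28$ & $35$ & $361/900$\\
$7$ & $1,120,1191,2416,1191,120,1$ & $62,42,28,28,28,42,62$ & $70$ & $<0.41$
\end{tabular}
\end{center}

Now let $n\geq8$. Then $w_k^+\leq M/3$ by (\ref{eq_w}). For $k\geq d/2$, one has
\[ \frac1M\binom dk=\prod_{j=\lceil d/2\rceil+1}^k\Big(1-\frac{2j-d-1}j\Big)\geq1-\frac2d\sum_{j=\lceil d/2\rceil+1}^k(2j-d-1)\geq1-\frac2d\Big(k-\frac d2\Big)^2, \]
and the resulting inequality holds for all $k$ by symmetry. Since $(\eta_k)$ has mean $d/2$ and variance $d/12$, we get $c_n\leq\frac13+\frac16=\frac12$.
\end{proof}

\begin{rmk}
The part of an arbitrary $T$-hypersurface of degree $m$ lying in one closed orthant is of the form $\Gamma(\tau)$, for a signed triangulation $\tau$ of $\Delta_m^n$. By the proof of Lemma \ref{lem_reduction}, its total Betti number satisfies the bounds of Theorem \ref{thm_main}. In high dimension, a single orthant thus carries only a vanishing fraction of the Smith-Thom bound.
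\end{rmk}

\section{Sharpness of the bounds}
\label{sec_sharp}

\subsection{The inequality for spheres}

\begin{prop}
\label{prop_bier}
For all integers $d$ and $q$ with $1\leq q\leq d/2$, there exist a triangulated $(d-1)$-sphere $\Sigma$ and a set $W$ of vertices such that $\tb_{q-1}(\Sigma_W)=\binom dq$ and equality holds in Theorem \ref{thm_sphere} for $j=d$.
\end{prop}

\begin{proof}
Take vertices $v^+$ and $v^-$ for $v\in\{1,\dots,d+1\}$. Let $\Sigma$ consist of the sets $I^+\cup J^-$, where $I$ and $J$ are disjoint, $|I|\leq q$ and $|J|\leq d-q$. This is the Bier sphere of the $(q-1)$-skeleton of a $d$-simplex. If $W$ is the set of all $v^+$, then $\Sigma_W$ is that skeleton, and its only non-zero reduced Betti number is $\tb_{q-1}=\binom dq$. So the left-hand side in Theorem \ref{thm_sphere} is $\binom dq^2$.

By \cite[Theorem 5.2]{BPSZ}, the number $g_k=h_k(\Sigma)-h_{k-1}(\Sigma)$ equals $\binom{d+1}k=\binom dk+\binom d{k-1}$ for $k\leq q$, and vanishes for $q<k\leq d/2$. Since $(1-t)h(\Sigma;t)=\sum_{k\leq d/2}g_k(t^k-t^{d+1-k})$, we find
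\[ e_d-e_{d-1}=\sum_{k=0}^qg_k\left(\binom dk-\binom d{k-1}\right)=\sum_{k=0}^q\left(\binom dk^2-\binom d{k-1}^2\right)=\binom dq^2. \qedhere \]
\end{proof}

\begin{rmk}
For $q=\lfloor d/2\rfloor$, this sphere has $(d+1)M$ top-dimensional simplices. With the obvious signs, it satisfies $\sum_k\binom dk\beta_k=2M^2\geq\frac2{d+1}\sum_k\binom dkh_k(\Sigma)$. Hence, for general spheres, the factor $\frac4{d+2}=\frac4{n+3}$ behind Theorem \ref{thm_weighted} is optimal up to a factor $2$.
\end{rmk}

\subsection{A construction in every dimension}

\begin{prop}
\label{prop_construction}
For every $n\geq2$, there is a family $(A_m)_{m\in2\N}$ of $T^2$-hypersurfaces in $\P^n$, with $A_m$ of degree $m$, such that $b_*(\R A_m)\nge2\,(2/\pi)^{n+2}\,m^n$.
\end{prop}

\begin{proof}
Identify $\Delta^n_{m/2}$ with $\{\frac m2\geq x_1\geq\dots\geq x_n\geq0\}$ by a unimodular transformation. The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut it into the standard primitive triangulation $\tau$, which is convex like any subdivision by hyperplanes. Let $\xi_1,\dots,\xi_n$ be the standard basis, and put $\xi_0=-\sum_{i\geq1}\xi_i$. The $n$-simplices of $\tau$ are the vertex sets of the closed lattice paths in the simplex that use each of the steps $\xi_0,\dots,\xi_n$ once.

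Define the \textit{color} of a vertex as the residue in $\{0,\dots,n\}$ of the sum of its coordinates modulo $d$. Each step increases the color by $1$ modulo $d$. Give the sign $+$ to the vertices of even color and the sign $-$ to the others, and let $A_m$ be the resulting $T^2$-hypersurface.

Fix colors $t_1<\dots<t_k$. Put $a_j=t_{j+1}-t_j$ for $j<k$, and $a_k=d+t_1-t_k$. A simplex with these colors is given by its vertex of color $t_1$ and an ordered partition of the steps into blocks of sizes $a_1,\dots,a_k$. Up to $O(m^{n-1})$, there are $N/d!$ vertices of each color, and hence $N/(a_1!\cdots a_k!)$ such simplices.

The colors are all even exactly when $t_1,a_1,\dots,a_{k-1}$ are even. Given $a_1,\dots,a_k$ with sum $d$, the constraint $0\leq t_1<a_k$ leaves $\lceil a_k/2\rceil$ even values for $t_1$. Therefore $\chi(\tau_+)\neqq\lambda N$, where $\lambda$ is the coefficient of $z^d$ in
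\[ \sum_{k\geq1}(1-\cosh z)^{k-1}\sum_{a\geq1}\Big\lceil\frac a2\Big\rceil\frac{z^a}{a!}=\frac{z\exp z+\sinh z}{2\cosh z}=\frac{z+(1+z)\tanh z}2. \]
Let $r$ be the odd element of $\{n,n+1\}$. Then $2\lambda$ is the coefficient of $z^r$ in $\tanh z$, so
\[ 2|\lambda|=2\Big(\frac2\pi\Big)^{r+1}\sum_{j\geq0}\frac1{(2j+1)^{r+1}}\geq2\Big(\frac2\pi\Big)^{n+2}. \]
By Alexander duality, $\Sigma_+$ and $\Sigma_-$ have the same total reduced Betti number. Hence $\sum_q\beta_q\nge2|\chi(\tau_+)|$, and Lemma \ref{lem_reduction} finishes the proof.
\end{proof}

\begin{rmk}
The best coefficient in Theorem \ref{thm_main} thus lies between $2(2/\pi)^{n+2}$ and $C(\log n)^{1/8}n^{-7/8}$. We do not know whether it decays exponentially.
\end{rmk}

\end{document}
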